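\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\def\R{\mathbb R}
\def\T{\mathcal T}
\def\a{\alpha}
\def\b{\beta}
\def\n{\nabla}
\def\e{\varepsilon}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[Constant rank of spatial level sets]
{A short proof of the constant rank theorem for the spatial level sets
of solutions to parabolic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the constant rank theorem of Chen and Shi for
the convex spatial level surfaces of solutions to $u_t=F(\n^2u,\n u,u,t)$.
It consists of one product rule calculation and one minimization over frames.
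The same calculation gives their lower bound for the principal curvatures,
under a condition on the initial data which we show to be necessary.
\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the second fundamental form of the level surfaces of
spatial quasiconcave solutions to parabolic equations, that is, of solutions
whose superlevel sets at each fixed time are convex. Where $\n u\ne0$, this
property, or just local convexity of the superlevel sets, implies
\begin{equation}\label{convex}
\n^2u(\xi,\xi)\le0\quad\text{for all }\xi\perp\n u .
\end{equation}
Here $\n$ acts in the space variables. We use convexity only through
\eqref{convex}.

For elliptic equations the subject is classical. Gabriel \cite{Ga} treated the
Green function of a convex domain in $\R^3$, and Lewis \cite{Le} treated
$p$-harmonic functions in convex rings. Korevaar \cite{Ko} recovered these
results from a constant rank theorem for level surfaces, in the spirit of
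Caffarelli-Friedman \cite{CF}. Fully nonlinear versions are due to
Bian-Guan-Ma-Xu \cite{BGMX} and Guan-Xu \cite{GX}. Lower bounds for the
principal curvatures were found by Chang-Ma-Yang \cite{CMY} and in \cite{GX}.
See \cite{Q} for a quantitative constant rank theorem and Zhang \cite{Zh} for
a recent survey.

For the heat equation in a convex ring, Borell \cite{Bo} proved
quasiconcavity when the initial data vanish. Constant rank theorems for
space-time quasiconcave solutions were obtained by Chen-Ma-Salani \cite{CMS}
and Chen \cite{Ch}. Assuming only spatial quasiconcavity, Chen-Shi \cite{CS}
studied the equation
\begin{equation}\label{eq}
u_t=F(\n^2u,\n u,u,t)\quad\text{in }\Omega\times(0,T],
\end{equation}
on a connected open set $\Omega\subset\R^n$, $n\ge2$. The function
$F(r,p,u,t)$ is defined on $\Lambda\times\R^n\times\R\times[0,T]$, where
$\Lambda$ is an open set of symmetric matrices containing the values of
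$\n^2u$. We assume that $F$ and its first and second derivatives in $(r,p,u)$
are continuous, that
\begin{equation}\label{ell}
(F^{\a\b}):=\Big(\frac{\partial F}{\partial r_{\a\b}}(\n^2u,\n u,u,t)\Big)>0
\quad\text{on }\Omega\times[0,T],
\end{equation}
and that for all fixed $\theta\in\mathbb S^{n-1}$, $u$ and $t$,
\begin{equation}\label{conc}
(B,s)\longmapsto F(s^2B,s\theta,u,t)\quad\text{is locally concave for }s>0.
\end{equation}
We write $v\in C^{j,1}$ if $v$, $v_t$ and the spatial derivatives of $v$ up to
order $j$ are continuous. Our purpose is a short proof of the following
result.

\begin{theorem}[Chen-Shi]\label{th1}
Let $u\in C^{3,1}(\Omega\times[0,T])$ solve \eqref{eq}, with $\n u\ne0$, and
assume \eqref{convex}, \eqref{ell} and \eqref{conc}. For each $t\in(0,T]$, the
second fundamental forms of the level surfaces of $u(\cdot,t)$ have the same
rank at all points of $\Omega$. Their least rank $l(t)$ in $\Omega$ is a
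nondecreasing function of $t\in[0,T]$.
\end{theorem}

This is \cite[Theorem 1.1]{CS}, without the assumption made there that the
level sets are connected.

The second result of \cite{CS} deals with a ring
$\Omega=\Omega_0\setminus\overline{\Omega_1}$, where
$\Omega_1\Subset\Omega_0$ are bounded convex domains, and with the data
\begin{equation}\label{data}
u(\cdot,0)=u_0,\qquad u=0\ \text{ on }\partial\Omega_0\times[0,T],\qquad
u=1\ \text{ on }\partial\Omega_1\times[0,T].
\end{equation}
Let $\kappa(x,t)$ be the least principal curvature at $x$ of the level surface
of $u(\cdot,t)$ through $x$.

\begin{theorem}\label{th2}
In the situation of Theorem \ref{th1}, let $\Omega$ be a ring as above and
assume \eqref{data}. Suppose that $\n^3u$ is bounded, that $u,\n u,\n^2u$ are
continuous on $\overline\Omega\times[0,T]$, and that $|\n u|\ge d>0$ and
$(F^{\a\b})\ge\lambda I>0$. There is $A>0$, depending only on $n$, $\lambda$,
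$d$, $\|F\|_{C^2}$ and $\sup_t\|u(\cdot,t)\|_{C^3}$, with the following
property. If $\kappa_*\ge0$ is a constant and
\begin{equation}\label{est}
\kappa\ge\kappa_*e^{Au}\quad\text{on }\overline\Omega
\end{equation}
at $t=0$, then \eqref{est} holds for all $t\in[0,T]$. If at some time $t>0$
equality holds at a point of $\Omega$, then at that time it holds on all of
$\overline\Omega$.
\end{theorem}

In \cite[Theorem 1.2]{CS}, estimate \eqref{est} is stated with
$\kappa_*=\min\{\kappa^0,\kappa^1e^{-A}\}$, where $\kappa^i$ is the minimum of
$\kappa$ on $\partial\Omega_i$, and it is not assumed at $t=0$. Example
\ref{ex} shows that this assumption cannot be omitted, even if the conclusion
is wanted only for $t>0$. It also shows that the rank need not be constant at
$t=0$.

The proof in \cite{CS}, like those in \cite{BGMX,GX,Ch}, uses the test function
$\sigma_{l+1}+\sigma_{l+2}/\sigma_{l+1}$ of Bian-Guan \cite{BG}. The quotient
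serves to absorb first derivatives of the curvature matrix in its almost null
directions. For Hessians and Codazzi tensors in elliptic problems, simpler
arguments were found by Sz\'ekelyhidi-Weinkove \cite{SW} and
Bryan-Ivaki-Scheuer \cite{BIS}; see also Ogden-Yuan \cite{OY}. These are the
closest in method to ours. In \cite{SW,BIS} the same derivatives are absorbed
by means of second variation formulas for sums of eigenvalues, combined with a
perturbation or an induction.

In our proof those derivatives never appear. We extend a tangent vector as the
generator of a homothety and project it to the level surfaces. The product
rule then produces exactly the quantity controlled by \eqref{conc}. This
extension does not keep frames orthonormal, and orthonormalizing would bring
the unwanted derivatives back. So we minimize over nearly orthonormal frames,
with a scalar weight. No eigenvalue is differentiated, there is no induction,
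and no strong maximum principle or Harnack inequality is quoted.

Several ingredients are borrowed. Traces over $k$-frames were used to control
rank by Hamilton \cite{Ha}, and are central in \cite{BIS}. The freedom to
choose the derivative of an extended null vector was exploited by Andrews
\cite{An}. Treating the frame as an independent variable follows
Brendle-Schoen \cite{BS}, who build on Bony's maximum principle. The barrier
in a slanted tube is the usual one from the proof of the parabolic strong
maximum principle. Lemma \ref{lem2} is a form of \cite[Lemma 2.2]{CS}, and is
proved again below.

Section 2 contains the proof of Theorem \ref{th1}. Theorem \ref{th2} and the
example are in Section 3.

\section{Proof of Theorem \ref{th1}}

At a point $P=(x,t)$ let $\T_P=\n u(P)^\perp$, and let $h$ be the symmetric
operator on $\T_P$ given by
\[
h(\xi,\zeta)=\langle h\xi,\zeta\rangle=-\n^2u(\xi,\zeta).
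\]
The second fundamental form is $h/|\n u|$, and \eqref{convex} says that
$h\ge0$. Put $J=(\n^2u,\n u,u)$, and let $F'$, $F''$ be the first and second
differentials of $F$ in $(r,p,u)$, evaluated at $(J,t)$. Superscripts on $F$
denote partial derivatives, and repeated coordinate indices are summed. The
operator
\[
L=\partial_t-F^{\a\b}\partial_\a\partial_\b-F^{p_\a}\partial_\a
\]
obeys the product rule
\begin{equation}\label{prod}
L(vw)=vLw+wLv-2F^{\a\b}v_\a w_\b
\end{equation}
and the \emph{minimum test}: $Lv\le0$ at any point
$(\bar x,\bar t)\in\Omega\times(0,T]$ where $v$ has a local minimum relative
to $\{t\le\bar t\}$. Differentiating \eqref{eq} gives
\begin{equation}\label{diff}
Lu_i=F^uu_i,\qquad Lu_{ij}=F^uu_{ij}+F''(J_i,J_j).
\end{equation}

For $u\in C^{3,1}$ these facts are justified as follows. By \eqref{eq},
$\n u_t$ is continuous, so $u_i\in C^{2,1}$ and the first identity is
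classical. In general, let $Lv=g$ mean that $(v,\n v,g)$ is locally a uniform
limit of $(v^\delta,\n v^\delta,Lv^\delta)$ with $v^\delta\in C^{2,1}$. The
second identity holds in this sense, because
$v^\delta=[u_i(x+\delta e_j,t)-u_i(x,t)]/\delta$ satisfies
\[
Lv^\delta=F^uv^\delta+
\frac{F'|_{(x+\delta e_j,t)}-F'|_{(x,t)}}{\delta}\cdot J_i(x+\delta e_j,t).
\]
The product rule passes to the limit. So does the minimum test, since on a
small backward cylinder $v^\delta+|x-\bar x|^4+(t-\bar t)^2$ has minimum points
tending to $(\bar x,\bar t)$. The test, applied to $\pm v^\delta$ when $v=0$,
also shows that $g$ is determined by $v$.

\subsection{Calculations on the test function}

In the next lemma, $C$ and the constants in $O(\cdot)$ depend only on $n$ and
on upper bounds at $P$ for $|\n u|^{\pm1}$, $|\n^2u|$, $|\n^3u|$, $|F'|$ and
$|F''|$.

\begin{lemma}\label{lem1}
Let $P=(\bar x,\bar t)\in\Omega\times(0,T]$ and $\xi\in\T_P$, $|\xi|\le2$.
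At $P$, set
\begin{gather*}
\mu=\frac{\n^2u(\xi,\n u)}{|\n u|^2},\qquad X=(u_{\a\b i}\xi^i),\qquad
Y=(X,\mu\n u,0),\\
Q=F''(Y,Y)+4\mu F^{\a\b}X_{\a\b}-6\mu^2F^{\a\b}u_{\a\b}.
\end{gather*}
There is a $C^{2,1}$ vector field $Z\perp\n u$ such that, at $P$,
\[
Z=\xi,\qquad |\n Z|+|LZ|\le C,\qquad L\big(h(Z,Z)\big)=-Q+O(|h\xi|).
\]
\end{lemma}

\begin{proof}
With $\xi$ and $\mu$ held constant, define
\[
V=\xi-\mu(x-\bar x),\qquad v=u_iV^i,\qquad w=u_{ij}V^iV^j,\qquad
Z=V-\frac{v\,\n u}{|\n u|^2}.
\]
Then $\partial_\a V^i=-\mu\delta_{i\a}$ and $LV^i=\mu F^{p_i}$. As $Z$ is a
smooth function of $V$ and $\n u$, the bound on $\n Z$ and $LZ$ follows from
\eqref{diff}. Moreover $w+h(Z,Z)=\n^2u(V+Z,V-Z)$, that is,
\[
h(Z,Z)=mv-w,\qquad\text{where }m=\frac{\n^2u(V+Z,\n u)}{|\n u|^2}.
\]

From now on we evaluate at $P$. Splitting $\n^2u\,\xi$ into its normal and
tangential parts gives $\n^2u\,\xi=\mu\n u-h\xi$. Hence
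\[
v=0,\quad \n v=-h\xi,\quad m=2\mu,\quad w=O(|h\xi|),\quad
\xi^iJ_i=Y+O(|h\xi|).
\]
Since $|\n m|\le C$, \eqref{prod} gives $L(mv)=2\mu Lv+O(|h\xi|)$. By
\eqref{prod} and \eqref{diff},
\begin{align*}
Lv&=2\mu F^{\a\b}u_{\a\b}+\mu F^{p_\a}u_\a,\\
Lw&=F^uw+F''(\xi^iJ_i,\xi^jJ_j)+4\mu F^{\a\b}X_{\a\b}
 -2\mu^2F^{\a\b}u_{\a\b}+2\mu F^{p_\a}u_{\a i}\xi^i\\
&=F''(Y,Y)+4\mu F^{\a\b}X_{\a\b}-2\mu^2F^{\a\b}u_{\a\b}
 +2\mu^2F^{p_\a}u_\a+O(|h\xi|).
\end{align*}
Therefore $2\mu Lv-Lw=-Q+O(|h\xi|)$.
\end{proof}

\subsection{Proof of Theorem \ref{th1}}

The structural condition enters only through the sign of $Q$.

\begin{lemma}\label{lem2}
Under \eqref{conc} we have $Q\le0$, and hence
\begin{equation}\label{key}
L\big(h(Z,Z)\big)\ge-C|h\xi|\quad\text{at }P.
\end{equation}
\end{lemma}

\begin{proof}
Write $r=\n^2u(P)$, $p=\n u(P)$ and $\theta=p/|p|$. Along the line
\[
B=|p|^{-2}\big(r+\tau(X-2\mu r)\big),\qquad s=|p|(1+\mu\tau),
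\]
we have $s\theta=p+\tau\mu p$ and
$s^2B=r+\tau X+\tau^2(2\mu X-3\mu^2r)+O(\tau^3)$. So $Q$ is the second
derivative at $\tau=0$ of the concave function
$\tau\mapsto F(s^2B,s\theta,u(P),\bar t)$.
\end{proof}

The theorem reduces to a comparison of the ranks at two points.

\begin{proposition}\label{prop}
Under the assumptions of Theorem \ref{th1}, for all $x_0,x_1\in\Omega$ and
$0\le t_0<t_1\le T$,
\[
\rank h(x_0,t_0)\le\rank h(x_1,t_1).
\]
\end{proposition}

\begin{proof}
Suppose instead that $k:=\dim\ker h(x_1,t_1)>\dim\ker h(x_0,t_0)$. For
$\Xi=(\xi_1,\dots,\xi_k)\in(\T_P)^k$ set
\[
f(P,\Xi)=\sum_{j=1}^kh(\xi_j,\xi_j),\qquad
\chi(\Xi)=1-4\sum_{i,j=1}^k\big(\langle\xi_i,\xi_j\rangle-\delta_{ij}\big)^2 .
\]
We consider only frames with $\chi\ge0$. Their Gram matrices $G$ satisfy
$\frac12I\le G\le\frac32I$, so the $\xi_j$ are independent and $|\xi_j|\le2$.
In particular $f>0$ when $P=(x_0,t_0)$.

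Take a smooth path $\gamma:[t_0,t_1]\to\Omega$ from $x_0$ to $x_1$, and put
\[
\eta=\rho^2-|x-\gamma(t)|^2,\qquad
D=\{\eta\ge0,\ t_0\le t\le t_1\},\qquad \psi=\e e^{-Nt}\eta^2 .
\]
By compactness we can fix $\rho,\e\in(0,1)$ so that
$D\subset\Omega\times[0,T]$ and $f\ge\e$ for $P\in D\cap\{t=t_0\}$. The number
$N>0$ will be chosen last, and no constant below depends on it. Our test
function is
\[
\phi=f-\psi\chi\quad\text{on the compact set }
\{(P,\Xi):P\in D,\ \Xi\in(\T_P)^k,\ \chi(\Xi)\ge0\}.
\]
It is nonnegative where $t=t_0$, $\eta=0$ or $\chi=0$. It is negative at
$(x_1,t_1)$ for an orthonormal basis of $\ker h$. So it has a negative minimum
at some $(P,\Xi)$ with $t>t_0$, $\eta>0$ and $\chi>0$.

First we vary the frame, keeping $P$ fixed. The frame $\Xi G^{-1/2}$ is
orthonormal, and with $H=(h(\xi_i,\xi_j))\ge0$ its value of $f$ is
$\tr(G^{-1}H)\le2\tr H$. By minimality,
$\phi\le2f-\psi=2\phi+(2\chi-1)\psi$ at $(P,\Xi)$, so that
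$(2\chi-1)\psi\ge-\phi>0$. Also the derivative of $\phi$ in $\xi_j\in\T_P$
vanishes, that is, $2h\xi_j=\psi\,\partial\chi/\partial\xi_j$. Thus
\begin{equation}\label{frame}
\chi>\tfrac12,\qquad |h\xi_j|\le C\psi\quad(1\le j\le k).
\end{equation}

Next we vary the point. Extend each $\xi_j$ to a field $Z_j$ by Lemma
\ref{lem1}, and let $\tilde\chi=\chi(Z_1,\dots,Z_k)$. Then $\tilde\chi>0$ near
$P$, and $|\n\tilde\chi|+|L\tilde\chi|\le C$ at $P$. The minimum test,
together with \eqref{prod}, \eqref{key} and \eqref{frame}, gives at $P$
\[
0\ge L\Big(\sum_jh(Z_j,Z_j)-\psi\tilde\chi\Big)
\ge-\chi L\psi-C(\psi+|\n\psi|).
\]
Since $\chi>\frac12$, it follows that
\begin{equation}\label{super}
L\psi+2C(\psi+|\n\psi|)\ge0\quad\text{at }P.
\end{equation}

On $D$ we have $(F^{\a\b})\ge\lambda I$ for some $\lambda>0$, the function
$L\eta$ is bounded, and $|\n\eta|^2=4(\rho^2-\eta)$. Dividing \eqref{super} by
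$\e e^{-Nt}$, we obtain
\begin{align*}
0&\le-N\eta^2+2\eta L\eta-2\lambda|\n\eta|^2+2C\big(\eta^2+2\eta|\n\eta|\big)\\
&\le-N\eta^2+C_1\eta-8\lambda\rho^2 .
\end{align*}
This is impossible if $N>C_1^2/(32\lambda\rho^2)$.
\end{proof}

Proposition \ref{prop} shows that $l(t)$ is nondecreasing. Now let
$x,y\in\Omega$ and $t>0$. Rank is lower semicontinuous, so for $t'<t$ close to
$t$,
\[
\rank h(x,t)\le\rank h(x,t')\le\rank h(y,t).
\]
Exchanging $x$ and $y$ finishes the proof of Theorem \ref{th1}. \qed

\section{Proof of Theorem \ref{th2}}

If $\kappa_*=0$, the estimate is \eqref{convex}, and the assertion on equality
follows from Theorem \ref{th1}. Let $\kappa_*>0$. We show that \eqref{est}
then holds strictly in $\Omega\times(0,T]$, which proves both assertions.

On $\partial\Omega$ the function $\kappa e^{-Au}$ does not depend on $t$, so it
is at least $\kappa_*$ on the parabolic boundary. It is positive everywhere by
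Proposition \ref{prop}. If the strict inequality fails, $\kappa e^{-Au}$
therefore attains its minimum $\e>0$ at some $P\in\Omega\times(0,T]$. Put
$\psi=\e|\n u|e^{Au}$. Then $h\ge\psi I$ everywhere, and $h\xi=\psi\xi$ for a
unit vector $\xi\in\T_P$. With $Z$ from Lemma \ref{lem1}, the function
$h(Z,Z)-\psi|Z|^2$ has a minimum at $P$. By \eqref{prod} and \eqref{key},
\begin{equation}\label{super2}
L\psi+C(\psi+|\n\psi|)\ge0\quad\text{at }P.
\end{equation}
Here and below $C$ depends only on the quantities listed in the theorem. By
\eqref{eq} and \eqref{diff}, $|L\log\psi|\le C(1+A)$ and
$|\n\log\psi-A\n u|\le C$. Hence $|\n\psi|\le C(1+A)\psi$ and
\[
\frac{L\psi}{\psi}=L\log\psi-F^{\a\b}(\log\psi)_\a(\log\psi)_\b
\le C(1+A)-\lambda d^2A^2 .
\]
For large $A$ this contradicts \eqref{super2}. \qed

\medskip

It remains to see that the hypothesis at $t=0$ is needed. For this purpose
only, we use the standard short time existence theorem (see
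\cite[Chapter 8]{Lu} and \cite{Po}): on a smooth bounded domain, the Dirichlet
problem for \eqref{eq}, with $F$ smooth and elliptic at $u_0$ on
$\overline\Omega$, and with smooth data satisfying the compatibility
conditions of all orders, has a solution in
$C^\infty(\overline\Omega\times[0,T])$ for some $T>0$.

\begin{example}\label{ex}
Let $n=2$, and let $a\in C_c^\infty((0,1))$ satisfy $a\ge0$ and $\max a=1/3$.
With $\vartheta$ the polar angle, consider the curves
\[
|x|^{-1}=R(\vartheta,c):=e^{Mc}\big(1+a(c)\cos2\vartheta\big),\qquad 0\le c\le1.
\]
For large $M$ we have $R_c>0$, so they are the level curves of a smooth
function $c(x)$ without critical points on the closure of
$\Omega=\{e^{-M}<|x|<1\}$. Their curvature is a smooth positive multiple of
\[
R+R_{\vartheta\vartheta}=e^{Mc}\big(1-3a(c)\cos2\vartheta\big)\ge0,
\]
which vanishes on a nonempty compact set $E\subset\Omega$. Let
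$u_0=(e^{Kc}-1)/(e^K-1)$, with $K$ so large that $\Delta u_0>0$ on
$\overline\Omega$.

Near $\partial\Omega$ the function $u_0$ is radial, so there is
$b\in C_c^\infty(\R)$ with $\log\Delta u_0+b(u_0)=0$ near $\partial\Omega$. Add
to $b$ a large multiple of a smooth function which is positive on $(0,1)$ and
zero elsewhere. Then $\log\Delta u_0+b(u_0)$ is positive in $\Omega$, as
\cite{CS} requires, and vanishes to infinite order on $\partial\Omega$, so
that all compatibility conditions hold. The operator
\[
F=\log\tr r+b(u),\qquad \Lambda=\{\tr r>0\},
\]
is elliptic, and $F(s^2B,s\theta,u,t)=2\log s+\log\tr B+b(u)$ is concave in
$(B,s)$. Let $u$ be the smooth short time solution of \eqref{eq},
\eqref{data}.

Here $h=|\n u|\kappa$ is a scalar. On $E\times\{0\}$ we have $h=0$, $\n h=0$
and $\n^2h\ge0$. In fact $\Delta h>0$ there, because along the level curve $h$
is a positive multiple of $1-\cos2\vartheta$. The proof of \eqref{key} did not
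use \eqref{convex}, and it applies at $t=0$ since $u$ is smooth up to that
time. On $E\times\{0\}$ it gives $Lh=L(h|Z|^2)\ge0$, that is,
\[
h_t\ge\Delta h/\Delta u_0>0 .
\]
So $h$ increases near $E$ for a short time, and away from $E$ it stays
positive by continuity. After decreasing $T$, we have $\kappa>0$ on
$\overline\Omega\times(0,T]$ and $\langle x,\n u\rangle<0$ on
$\overline\Omega\times[0,T]$. Thus all level curves are closed and convex, and
$u$ satisfies the hypotheses of \cite[Theorem 1.2]{CS}.

We have $\kappa^0=1$ and $\kappa^1=e^M$, while
$\min\kappa(\cdot,t)\to0$ as $t\to0$. Whatever the value of $A$, the bound
$\kappa\ge\min\{\kappa^0,\kappa^1e^{-A}\}e^{Au}$ therefore fails for small
$t>0$. Finally, $h(\cdot,0)$ has rank $0$ on $E$ and rank $1$ elsewhere.
\end{example}

\end{document}
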